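\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}

\title{Clique Supersaturation for Complete Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dubroff, Gunby, Narayanan and Spiro proved that an $n$-vertex graph with $kn^{3/2}$ triangles, where $k_0(t)\le k\le n^{1/(2t)}$, has $\Om(k^tn^{3/2})$ copies of $K_{2,t}$. They matched this bound unconditionally only at the top of the range. We show for every $t\ge2$ that it is sharp up to a constant factor whenever $k=n^{1/(2j)}$ for an integer
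\[t\le j\le(\lfloor t/2\rfloor+1)^2,\]
and that it is sharp up to a factor $O(n^{2/(3t)})$ throughout the range. Both results extend to larger cliques. We also disprove their conjecture that random graphs essentially minimize the number of copies of $K_{s,t}$ given the number of copies of $K_r$, for all $3\le r\le s\le t$. For instance, if $k$ is a large constant, then $kn^2$ triangles force only $n^{8/3+o_t(1)}$ copies of $K_{3,t}$, and this exponent is asymptotically correct as $t\to\infty$.
\end{abstract}

\section{Introduction}
Write $\N(F,G)$ for the number of copies of a graph $F$ in a graph $G$. The generalized Tur\'an problem of Alon and Shikhelman~\cite{AS} asks how large $\N(K_r,G)$ can be when $G$ has $n$ vertices and no copy of $F$. Beyond this maximum, one would like to know how quickly copies of $F$ accumulate. For $r=2$ and $F=K_{s,t}$, Erd\H{o}s and Simonovits~\cite{ES} showed that a graph with sufficiently many edges has, up to a constant factor, at least as many copies as a random graph of the same density.

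The problem for $r\ge3$ was taken up by Dubroff, Gunby, Narayanan and Spiro~\cite{DGNS}, who named it \emph{clique supersaturation}. Their main result concerns $K_{2,t}$.

\begin{thm}[{\cite[Theorem 1.7]{DGNS}}]\label{thm:DGNS}
Let $t\ge2$ and $3\le r\le t+1$. If an $n$-vertex graph $G$ has $\N(K_r,G)=kn^{3/2}$ with $k\ge k_0(t)$, then
\[\N(K_{2,t},G)=\Om\Big(\min\Big\{k^{\frac t{r-2}}n^{3/2},\ k^{\frac{2t^2}{(2t-1)(r-2)+t}}n^{\frac{(3t-2)(r-2)+2t}{(2t-1)(r-2)+t}}\Big\}\Big).\]
The second term is attained, up to a constant factor, by a graph with $\Om(kn^{3/2})$ copies of $K_r$.
\end{thm}

This settles the range $k\ge n^{(r-2)/(2t)}$, in which the second term is the smaller one. For smaller $k$, the first term is shown in \cite{DGNS} to be sharp under the hypothesis that certain dense unbalanced bipartite graphs have few paths of length four. For $t=2$ this hypothesis asks for $C_8$-free graphs of optimal density. The following was proposed there.

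\begin{conj}[{\cite[Conjecture 4.1]{DGNS}}]\label{conj:K2t}
If $t$ is sufficiently large and $1\le k\le n^{1/(2t)}$, then some $n$-vertex graph has $\Om(kn^{3/2})$ triangles and at most $k^tn^{3/2+o(1)}$ copies of $K_{2,t}$.
\end{conj}

For $K_{s,t}$ with $s\ge r$, the constructions of \cite{DGNS} do no better than $G_{n,p}$, which led to a second conjecture.

\begin{conj}[{\cite[Conjectures 4.4 and 4.5]{DGNS}}]\label{conj:Kst}
Let $2\le r\le s\le t$. An $n$-vertex graph with $kn^{r-\binom r2/s}$ copies of $K_r$, where $k\ge k_0$, has at least $k^{st/\binom r2}n^{s-o(1)}$ copies of $K_{s,t}$.
\end{conj}

\subsection{Our results}
Throughout, $n$ is sufficiently large. Unless stated otherwise, implicit constants may depend on $r,s,t,F,\ep$, but not on $n,k,\tau$ or the field size $q$.

Our main theorem gives unconditional constructions in the range left open by Theorem~\ref{thm:DGNS}. For fixed $r$ and $t$, put
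\[J=(\lfloor t/2\rfloor+1)^2\qquad\text{and}\qquad \ep_j=\frac{t-r+2}{2\big((2j-1)(r-2)+j\big)}.\]
Note that $t<(t+1)^2/4\le J\le t^2$ for all $t\ge2$.

\begin{thm}\label{thm:main}
Let $t\ge2$ and $3\le r\le t+1$.
\begin{enumerate}
\item[(a)] If $k=n^{(r-2)/(2j)}$ for an integer $t\le j\le J$, then there is an $n$-vertex graph $G$ with $\N(K_r,G)=\Om(kn^{3/2})$ and
\[\N(K_{2,t},G)=O\big(k^{\frac t{r-2}}n^{3/2}\big).\]
\item[(b)] For every $1\le k\le n^{(r-2)/(2t)}$ there is an $n$-vertex graph $G$ with $\N(K_r,G)=\Om(kn^{3/2})$ and
\[\N(K_{2,t},G)=O\big(k^{\frac t{r-2}}n^{3/2+\ep_J}\big),\qquad\text{where }\ep_J<\frac2{3t}.\]
\end{enumerate}
\end{thm}

Theorem~\ref{thm:DGNS} gives these two statements with $t$ in place of $J$. Part (a) therefore determines the order of magnitude at about $t^2/4$ new exponents of $k$. At these exponents it proves Conjecture~\ref{conj:K2t} with no $o(1)$ and for every $t\ge2$. For example, the bound $k^2n^{3/2}$ for four-cycles is sharp at $k=n^{1/6}$ and $k=n^{1/8}$.

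For triangles, the gap $\ep_t$ between the exponents in Theorem~\ref{thm:DGNS} tends to $1/6$ as $t$ grows, whereas the gap in part (b) tends to zero. We do not prove Conjecture~\ref{conj:K2t} in full, since it asks for an error that vanishes as $n\to\infty$ with $t$ fixed.

The graphs in Theorem~\ref{thm:main} build on the codes of Dumer~\cite{Dumer} and Yekhanin and Dumer~\cite{YD}, which append a norm to the parity checks of a BCH code. We add two ingredients. A sum of norms of distinct odd degrees lets the dimension grow quadratically in $t$. Placing a suitable $r$-partite graph on each line, in place of a clique, removes the remaining unwanted four-cycles and avoids the $C_8$ problem.

We next show that Conjecture~\ref{conj:Kst} is false for every $r\ge3$. The reason applies to any triangle-free graph.

\begin{thm}\label{thm:triangleFree}
Let $r\ge3$, and let $F$ be a triangle-free graph with more than $r$ vertices, none of them isolated. There is an $\ep>0$ such that for every $0<\tau\le1$, some $n$-vertex graph $G$ has $\N(K_r,G)=\Om(\tau n^r)$ and
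\[\N(F,G)=O\big(\tau^{e(F)/\binom r2+\ep}\,n^{v(F)}\big).\]
\end{thm}

Indeed, take $F=K_{s,t}$ and let $\tau$ be a large constant times $n^{-\binom r2/s}$. The resulting graph satisfies the hypothesis of Conjecture~\ref{conj:Kst}, but has only $O(n^{s-\ep\binom r2/s})$ copies of $K_{s,t}$.

For large $t$ we can say what the exponent $st/\binom r2$ should be replaced by. Define
\begin{equation}\label{eq:sigma}
\sigma_r=\sum_{i=1}^{r-1}i\,(1-1/t)^{r-1-i}=\binom r2-\frac1t\binom r3+O_r(t^{-2}).
\end{equation}

\begin{thm}\label{thm:Kst}
Let $2\le s\le t$ and $3\le r\le s+1$.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that every $n$-vertex graph $G$ with $\N(K_r,G)=\tau n^r$ and $\tau\ge Cn^{-\sigma_r/s}$ has
\[\N(K_{s,t},G)=\Om\big(\tau^{st/\sigma_r}n^{s+t}\big).\]
\item[(b)] If $\ep>0$ and $t\ge t_0(r,s,\ep)$, then for every $0<\tau\le1$ some $n$-vertex graph $G$ has $\N(K_r,G)=\Om(\tau n^r)$ and
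\[\N(K_{s,t},G)=O\big(\tau^{st/\sigma_r-\ep}n^{s+t}\big).\]
\end{enumerate}
\end{thm}

For $s=2$, part (a) is the second term of Theorem~\ref{thm:DGNS}. The difference $st/\sigma_r-st/\binom r2$ tends to the positive constant $s\binom r3/\binom r2^2$, so the error $\ep$ is negligible compared with the gain over $G_{n,p}$.

In the normalization of Conjecture~\ref{conj:Kst}, part (a) requires $k\ge n^{\Theta(1/t)}$. In the first case of that conjecture, $r=s=3$, we remove this restriction.

\begin{thm}\label{thm:K3t}
Let $t\ge3$. Every $n$-vertex graph $G$ with $kn^2$ triangles, where $k\ge k_0(t)$, has
\[\N(K_{3,t},G)=\Om\big(k^tn^3(k/n)^{\frac t{3t-1}}\big).\]
\end{thm}

Theorem~\ref{thm:Kst}(b) with $\tau=k/n$ matches this within a factor $O(n^\ep)$ for all $k$, once $t\ge t_0(\ep)$. For constant $k$ the exponent of $n$ thus tends to $8/3$. It was conjectured in \cite{DGNS} to be $3$, and a lower bound of about $7/3$ was suggested there.

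\section{Supersaturation}
This section contains the two lower bounds, Theorem~\ref{thm:Kst}(a) and Theorem~\ref{thm:K3t}. Fix $t\ge2$. Let $\deg(S)$ be the number of common neighbors of a vertex set $S$, and put
\[M_s(G)=\sum_{|S|=s}\binom{\deg(S)}t\le2\,\N(K_{s,t},G).\]
By convexity, if some nonnegative integers $x_i$ have average $x\ge t$, then the average of $\binom{x_i}t$ is at least $(x/t)^t$. The following lemma is a counting version of the induction on neighborhoods used in \cite{AS}.

\begin{lem}\label{lem:cliques}
If $1\le s\le t$ and $2\le r\le s+1$, then for all $n\ge1$ every $n$-vertex graph $G$ satisfies
\[\N(K_r,G)=O\bigg(n^r\Big(\frac{M_s(G)+n^s}{n^{s+t}}\Big)^{\sigma_r/(st)}\bigg).\]
\end{lem}
\begin{proof}
Define $p$ by $p^{st}n^{s+t}=M_s(G)+n^s$, so that our goal is $\N(K_r,G)=O(n^rp^{\sigma_r})$. We may assume $p\le1$, and then $pn\ge p^sn\ge1$.

\begin{claim}
If $s\ge2$, then every subgraph of $G$ has minimum degree $O(pn)$.
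\end{claim}
\begin{proof}
Suppose a subgraph has $m$ vertices and minimum degree $\delta\ge Cpn$, where $C$ is a large constant. The average of $\deg(S)$ over its $s$-sets is at least
\[m\binom\delta s\Big/\binom ms\ge2^{-s}\delta^sm^{1-s}\ge(C/2)^sp^sn\ge t.\]
Since $s+t-st\le0$, convexity gives, for some $c=c(s,t)>0$,
\[M_s(G)\ge c\,\delta^{st}m^{s+t-st}\ge c\,\delta^{st}n^{s+t-st}\ge c\,C^{st}p^{st}n^{s+t}.\]
For large $C$ this contradicts the definition of $p$.
\end{proof}

We use induction on $r$, noting that $\sigma_2=1$ and $\sigma_r=r-1+(1-1/t)\sigma_{r-1}$. For $r=2$ and $s\ge2$, the claim gives $e(G)=O(pn^2)$. For $r=2$ and $s=1$, the average degree $x$ satisfies either $x<t$ or $n(x/t)^t\le M_1(G)\le p^tn^{1+t}$. In both cases $x\le tpn$, as required.

Now let $r\ge3$, so that $s\ge2$. By the claim, there is an integer $d=\Theta(pn)$ and an ordering of $V(G)$ in which each vertex has at most $d$ later neighbors. Let $G_v$ be the graph induced on the later neighbors of $v$, padded with isolated vertices to have exactly $d$ vertices. Then
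\[\N(K_r,G)=\sum_v\N(K_{r-1},G_v)\qquad\text{and}\qquad\sum_vM_{s-1}(G_v)\le M_s(G).\]
The exponent $\alpha=\sigma_{r-1}/((s-1)t)$ is at most $1$, because $\sigma_{r-1}\le\binom s2$. The induction hypothesis for $(r-1,s-1)$ and concavity therefore give
\[\N(K_r,G)=O\bigg(nd^{r-1}\Big(\frac{M_s(G)/n+d^{s-1}}{d^{s-1+t}}\Big)^{\alpha}\bigg).\]
The numerator is $O(p^{st}n^{s+t-1})$, so the fraction is $O(p^{(s-1)(t-1)})$. Hence
\[\N(K_r,G)=O\big(n^rp^{r-1+(1-1/t)\sigma_{r-1}}\big)=O(n^rp^{\sigma_r}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kst}(a)]
Lemma~\ref{lem:cliques} gives $M_s(G)+n^s\ge c\,\tau^{st/\sigma_r}n^{s+t}$ for a constant $c>0$. If $\tau\ge Cn^{-\sigma_r/s}$ and $C$ is large, then the right side is at least $2n^s$, so $M_s(G)$ is at least half of it.
\end{proof}

For $K_{3,t}$ we treat vertices of small degree as above. Triangles through vertices of large degree are handled by counting the common neighbors of an edge and an arbitrary third vertex.

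\begin{proof}[Proof of Theorem~\ref{thm:K3t}]
Let $d=\lceil n(k/n)^{t/(3t-1)}\rceil$. We must show that $M_3(G)=\Om(k^tn^2d)$. Since $k_0\le k\le n$, we have
\begin{equation}\label{eq:d}
d\ge3,\qquad d^3\le8kn^2,\qquad d^{3t-1}=\Theta(k^tn^{2t-1}).
\end{equation}
Call a triangle \emph{light} if all its vertices have degree at most $d$, and \emph{heavy} otherwise.

First suppose that at least $kn^2/2$ triangles are light. If $\deg(v)\le d$, let $G_v$ be the graph induced on the neighborhood of $v$, padded to $d$ vertices. For all other $v$, let $G_v$ be the empty graph on $d$ vertices. Then $\sum_ve(G_v)\ge kn^2/2$ and $\sum_vM_2(G_v)\le3M_3(G)$. By Lemma~\ref{lem:cliques} with $r=s=2$ and concavity,
\[kn^2=O\bigg(nd^2\Big(\frac{3M_3(G)/n+d^2}{d^{2+t}}\Big)^{1/(2t)}\bigg).\]
This rearranges to $3M_3(G)/n+d^2=\Om\big(d^2(k^2n^2/d^3)^t\big)$. By \eqref{eq:d} we have $k^2n^2/d^3\ge k/8$, so the term $d^2$ on the left can be dropped when $k_0$ is large. Using \eqref{eq:d} again,
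\[M_3(G)=\Om\big(k^{2t}n^{2t+1}d^{2-3t}\big)=\Om(k^tn^2d).\]

Now suppose that at least $kn^2/2$ triangles are heavy. Consider all pairs $(xy,z)$ in which $xy$ is an edge and $z\notin\{x,y\}$ is a vertex. Give such a pair the weight
\[\omega(xy)=1/\max\{\deg(x),\deg(y),d\}.\]
Since $\omega(xy)\le\frac12(1/\deg(x)+1/\deg(y))$, the total weight of all pairs is at most $n^2/2$. Double counting gives
\[\sum_{(xy,z)}\omega(xy)\deg(\{x,y,z\})=\sum_{xy\in E(G)}\ \sum_{w\in N(x)\cap N(y)}\omega(xy)(\deg(w)-2).\]
If $xyw$ is a heavy triangle in which $w$ has the largest degree, then the corresponding term on the right is at least $(\deg(w)-2)/\deg(w)\ge1/2$. The sum is thus at least $kn^2/4$.

Pairs with $\deg(\{x,y,z\})<k/4$ contribute at most $kn^2/8$ to the left side, so the other pairs contribute at least $kn^2/8$. For every integer $m\ge k/4\ge t$ we have $\binom mt\ge t^{-t}(k/4)^{t-1}m$. Each triple arises from at most three pairs, and each weight is at most $1/d$. Therefore
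\[\frac{3M_3(G)}d\ge\sum_{(xy,z)}\omega(xy)\binom{\deg(\{x,y,z\})}t=\Om(k^tn^2).\qedhere\]
\end{proof}

\section{Constructions}
We give two constructions: an algebraic one for Theorem~\ref{thm:main}, and a probabilistic one for Theorems~\ref{thm:triangleFree} and~\ref{thm:Kst}(b). Each involves a random choice, and the next lemma lets us work with expectations alone.

\begin{lem}\label{lem:select}
Let $F$ have more than $r$ vertices, none of them isolated, and let $A,B>0$. Suppose that a random graph $\mathbf G$ on at most $n$ vertices has $\E\,\N(K_r,\mathbf G)\ge A$ and $\E\,\N(F,\mathbf G)\le B$. Then some $n$-vertex graph $G$ has $\N(K_r,G)\ge A/2$ and $\N(F,G)\le r(r+1)B$.
\end{lem}
\begin{proof}
Put $Y(H)=\frac A{2B}\N(F,H)$ and $\Phi(H)=\N(K_r,H)-Y(H)$. Some outcome of $\mathbf G$ has $\Phi\ge A/2$. Let $H$ be a smallest induced subgraph of this outcome with $\Phi(H)\ge A/2$. We take $G$ to be $H$ together with isolated vertices, so it remains to bound $\N(F,H)$.

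We may assume that $m=v(H)\ge r+1$, as otherwise $H$ has no copy of $F$. By minimality,
\[\Big(1-\frac rm\Big)\Phi(H)+\frac{v(F)-r}m\,Y(H)=\frac1m\sum_v\Phi(H-v)<\frac A2\le\Phi(H).\]
It follows that $\Phi(H)<(r+1)A/2$ and $Y(H)<r\Phi(H)$. Hence $\N(F,H)<r(r+1)B$.
\end{proof}

\subsection{Graphs from Sums of Norms}
The heart of Theorem~\ref{thm:main} is the following.

\begin{prop}\label{prop:lines}
Let $t\ge2$, $r\ge3$ and $2\le j\le J$ be integers, and let $q$ be a sufficiently large power of $5$. There is a graph on $q^{2j}$ vertices with $\Om(q^{3j+r-2})$ copies of $K_r$ and $O(q^{3j+t})$ copies of $K_{2,t}$.
\end{prop}

We will choose $q^{j-1}$ directions in $\F_q^{2j}$ and place a fixed graph $P$ on every line in one of these directions. The aim is that every copy of $K_{2,t}$ should lie inside a single line. We first choose $P$. Note that $-1$ is a square in $\F_q$.

\begin{lem}\label{lem:pattern}
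There is a graph $P$ on $\F_q$ with $\Om(q^r)$ copies of $K_r$ such that:
\begin{enumerate}
\item[(i)] the difference of any two adjacent vertices is a nonzero square;
\item[(ii)] if each of $\alpha,\alpha'$ is adjacent to each of $\beta,\beta'$, then $\alpha+\alpha'\ne\beta+\beta'$. Here $\alpha=\alpha'$ and $\beta=\beta'$ are allowed.
\end{enumerate}
\end{lem}
\begin{proof}
Color each pair of elements of $\F_q$ according to whether its difference is a square. By Ramsey's theorem and averaging, $\Om(q^r)$ sets of size $r$ are monochromatic. Multiplication by a nonsquare exchanges the colors, so there are $\Om(q^r)$ ordered $r$-tuples whose differences are all nonzero squares. Only $O(q^{r-1})$ of these are linearly dependent over $\F_5$.

A uniformly random $\F_5$-linear map $\phi:\F_q\to\F_5^r$ sends a given independent tuple to the standard basis $(e_1,\ldots,e_r)$ with probability $5^{-r^2}$. Fix a map $\phi$ that does this for $\Om(q^r)$ of our tuples. Join $\alpha$ and $\beta$ if $\alpha-\beta$ is a nonzero square and $\phi(\alpha),\phi(\beta)$ are distinct standard basis vectors. The clique count and (i) follow.

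For (ii), let $\phi(\beta)=e_i$. The $i$th coordinate of $\phi(\alpha+\alpha')$ is $0$, while that of $\phi(\beta+\beta')$ is $1$ or $2$.
\end{proof}

To choose the directions, set $D=2\lfloor t/2\rfloor+1$ and $K=\F_{q^{j-1}}$.

\begin{lem}\label{lem:norms}
There is a function $g:K\to\F_q$ with the following property. For all $z,\delta\in K$ with $\delta\ne0$, there is a polynomial $f\in\F_q[T]$ with $\deg f\in\{3,5,\ldots,D\}$ such that $g(z+u\delta)=f(u)$ for all $u\in\F_q$.
\end{lem}
\begin{proof}
Since $j-1\le J-1=3+5+\cdots+D$, there is an injective $\F_q$-linear map
\[K\to\F_{q^3}\times\F_{q^5}\times\cdots\times\F_{q^D},\qquad x\mapsto(x_3,x_5,\ldots,x_D).\]
Let $N_d$ be the norm from $\F_{q^d}$ to $\F_q$, and define
\[g(x)=N_3(x_3)+N_5(x_5)+\cdots+N_D(x_D).\]
For $u\in\F_q$ we have $N_d(z_d+u\delta_d)=\prod_{i=0}^{d-1}(z_d^{q^i}+u\delta_d^{q^i})$. This is a polynomial in $u$ with coefficients in $\F_q$. It has degree exactly $d$ if $\delta_d\ne0$, and is constant otherwise. The degree of the sum is therefore the largest $d$ with $\delta_d\ne0$.
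\end{proof}

Let $V=\F_q\times K\times K\times\F_q$, which has dimension $2j$ over $\F_q$. Our directions are
\[\gamma(x)=(1,x,x^2,g(x)),\qquad x\in K.\]
For $D=3$ these are the columns of a parity-check matrix from \cite{Dumer,YD}. The reduction to an affine line in the next proof also follows those papers. For $j=2$ the directions form a twisted cubic, as in the graphs of Verstra\"ete and Williford~\cite{VW}.

A \emph{splitting} of a vector $\xi\in V$ is an unordered pair $\{\lambda\gamma(x),\mu\gamma(y)\}$ with sum $\xi$, where $x\ne y$ and $\lambda,\mu$ are nonzero squares of $\F_q$.

\begin{lem}\label{lem:splittings}
Every $\xi\in V$ has at most $D-2$ splittings, and a scalar multiple of any $\gamma(z)$ has none.
\end{lem}
\begin{proof}
Write $\xi=(c,A,B,C)$. Every splitting satisfies
\begin{equation}\label{eq:disc}
cB-A^2=(\lambda+\mu)(\lambda x^2+\mu y^2)-(\lambda x+\mu y)^2=\lambda\mu(x-y)^2\ne0.
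\end{equation}
The left side vanishes for multiples of $\gamma(z)$, which proves the second assertion.

Suppose first that $c\ne0$. For any two splittings, \eqref{eq:disc} shows that $\big((x-y)/(x'-y')\big)^2=\lambda'\mu'/(\lambda\mu)$ is the square of an element of $\F_q$. As $K$ is a field, $(x-y)/(x'-y')\in\F_q$. We may thus fix $\delta\ne0$ such that $x-y\in\F_q\delta$ for every splitting.

Put $z=A/c$. Then $x-z=\frac\mu c(x-y)$ and $y-z=-\frac\lambda c(x-y)$. Hence every splitting has the form
\[x=z+u\delta,\qquad y=z+v\delta,\qquad\lambda=\frac{-cv}{u-v},\qquad\mu=\frac{cu}{u-v}\]
with distinct $u,v\in\F_q$, and it is determined by the set $\{u,v\}$. Equation \eqref{eq:disc} becomes $cB-A^2=-c^2uv\delta^2$, so $b=uv$ is nonzero and is the same for all splittings.

Let $f=\sum_{i=0}^df_iT^i$, of degree $d$, be the polynomial given by Lemma~\ref{lem:norms} for $z$ and $\delta$. Write $h_i=u^i+u^{i-1}v+\cdots+v^i$. The last coordinate of $\xi$ gives
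\begin{equation}\label{eq:last}
\frac Cc=\frac{uf(v)-vf(u)}{u-v}=f_0-b\sum_{i=2}^df_ih_{i-2}.
\end{equation}
With $w=u+v$ we have $h_0=1$, $h_1=w$ and $h_i=wh_{i-1}-bh_{i-2}$. So $h_i$ is a monic polynomial of degree $i$ in $w$, whose coefficients depend only on $b$. Thus \eqref{eq:last} is an equation in $w$ of degree exactly $d-2$, and $1\le d-2\le D-2$. It has at most $D-2$ roots, and $w$ and $b$ together determine $\{u,v\}$.

Now suppose that $c=0$ and that $\xi$ has a splitting. Then $\mu=-\lambda$ and $A=\lambda(x-y)\ne0$. Put $z=B/(2A)$, which equals $(x+y)/2$. Every splitting has the form
\[x=z+uA,\qquad y=z-uA,\qquad\lambda=-\mu=\frac1{2u}\]
with $u\in\F_q\setminus\{0\}$, and $u$ and $-u$ give the same splitting. Let $f=\sum_{i=0}^df_iT^i$, of degree $d$, be given by Lemma~\ref{lem:norms} for $z$ and $A$. Then
\[C=\frac{f(u)-f(-u)}{2u}=f_1+f_3u^2+\cdots+f_du^{d-1}.\]
Because $d$ is odd, this is an equation in $u^2$ of degree exactly $(d-1)/2\ge1$. There are therefore at most $(D-1)/2\le D-2$ splittings.
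\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
By a \emph{line} we mean a coset in $V$ of one of the subspaces $\F_q\gamma(x)$. There are $q^{j-1}\cdot q^{2j-1}=q^{3j-2}$ lines, and any two share at most one point. Define $G$ on $V$ by joining two points if they lie on a line and their first coordinates are adjacent in $P$. The first coordinate maps each line bijectively to $\F_q$, so each line induces a copy of $P$. This gives $\N(K_r,G)=\Om(q^{3j-2+r})$.

Let $\zeta$ be a common neighbor of distinct vertices $\xi$ and $\xi'$. By Lemma~\ref{lem:pattern}(i),
\[\zeta-\xi=\lambda\gamma(x)\qquad\text{and}\qquad\xi'-\zeta=\mu\gamma(y)\]
for some nonzero squares $\lambda,\mu$. If $x=y$, then the three vertices lie on a line. Otherwise $\{\zeta-\xi,\xi'-\zeta\}$ is a splitting of $\xi'-\xi$.

If $\xi$ and $\xi'$ lie on a line, then $\xi'-\xi$ has no splitting, so all their common neighbors lie on that line. If they do not, then each common neighbor gives a splitting. Two distinct common neighbors $\zeta,\zeta'$ giving the same splitting would satisfy $\zeta+\zeta'=\xi+\xi'$, and their first coordinates would contradict Lemma~\ref{lem:pattern}(ii). So in this case there are at most $D-2\le t-1$ common neighbors.

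It follows that every copy of $K_{2,t}$ lies inside a line, and $\N(K_{2,t},G)=O(q^{3j-2}\cdot q^{t+2})$.
\end{proof}

We reach the other values of $k$ by sampling vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\ell=r-2$ and $k_j=n^{\ell/(2j)}$. We show that for every integer $t\le j\le J$ and every $1\le k\le k_j$, some $n$-vertex graph $G$ satisfies
\begin{equation}\label{eq:interpolate}
\N(K_r,G)=\Om(kn^{3/2}),\qquad\N(K_{2,t},G)=O\big(k^{t/\ell}n^{3/2}(k_j/k)^{2j\ep_j/\ell}\big).
\end{equation}
Define $\rho\in(0,1]$ by $k/k_j=\rho^{((2j-1)\ell+j)/(2j)}$, and let $q$ be the largest power of $5$ with $\rho q^{2j}\le n$. Then
\[\rho q^{2j}=\Theta(n)\qquad\text{and}\qquad\rho^{1/2}(\rho q)^\ell=\Theta(k).\]
In the graph of Proposition~\ref{prop:lines}, take the subgraph induced by a uniformly random set of $\lfloor\rho q^{2j}\rfloor$ vertices. Its expected number of copies of $K_r$ is
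\[\Om(\rho^{\ell+2}q^{3j+\ell})=\Om\big(n^{3/2}\rho^{1/2}(\rho q)^\ell\big)=\Om(kn^{3/2}).\]
Its expected number of copies of $K_{2,t}$ is
\[O(\rho^{t+2}q^{3j+t})=O\big(n^{3/2}\rho^{1/2}(\rho q)^t\big)=O\big(k^{t/\ell}n^{3/2}\rho^{-(t-\ell)/(2\ell)}\big).\]
Since $\rho^{-(t-\ell)/(2\ell)}=(k_j/k)^{2j\ep_j/\ell}$, Lemma~\ref{lem:select} gives \eqref{eq:interpolate}. Part (a) is the case $k=k_j$.

For (b), take the largest $j\in\{t,\ldots,J\}$ with $k\le k_j$. If $j=J$, then the last factor in \eqref{eq:interpolate} is at most $n^{\ep_J}$, because $k\ge1$. If $j<J$, then $k>k_{j+1}$, and this factor is at most $n^{\ep_j/(j+1)}$. Here $J\le t^2\le j^2$ implies
\[(j+1)\big((2j-1)\ell+j\big)\ge(2J-1)\ell+J,\]
so $\ep_j/(j+1)\le\ep_J$. Finally, $\ell\ge1$ and $J\ge(t+1)^2/4$ give
\[\ep_J\le\frac{t-1}{6J-2}\le\frac{2(t-1)}{3t^2+6t-1}<\frac2{3t}.\qedhere\]
\end{proof}

\subsection{Random Graphs from Tensor Powers}
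Our second construction gives each vertex a long random word, and makes an edge more likely for each position in which the words at its ends agree. Amplifying a small gain by tensor powers is a standard device for homomorphism inequalities; see for example \cite{CFS}, and see \cite{Stoner,BRRW} for the related density domination exponents.

Let $X$ be a finite set and let $W:X\times X\to(0,\infty)$ be symmetric. For a graph $F$, put
\[Z_F(W)=\E\prod_{uv\in E(F)}W(x_u,x_v),\]
where the $x_v$ are independent and uniform in $X$. Let $\nu$ be the probability measure on $X^r$ proportional to $\prod_{i<i'}W(x_i,x_{i'})$, and put $h(W)=\E_\nu\log W(x_1,x_2)$. Multiplying $W$ by a constant $c>0$ multiplies $Z_F(W)$ by $c^{e(F)}$ and adds $\log c$ to $h(W)$.

\begin{lem}\label{lem:tensor}
Let $F$ have more than $r$ vertices, none of them isolated. Suppose that $h(W)<0$, and that $Z_F(W)\le Z_{K_r}(W)^\beta$ for some $\beta>0$. Then for every $0<\tau\le1$, some $n$-vertex graph $G$ has $\N(K_r,G)=\Om_W(\tau n^r)$ and $\N(F,G)=O(\tau^\beta n^{v(F)})$.
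\end{lem}
\begin{proof}
Let $z=Z_{K_r}(W)$. Jensen's inequality gives
\[z^{-1}=\E_\nu\prod_{i<i'}W(x_i,x_{i'})^{-1}\ge e^{-\binom r2h(W)}>1.\]
For $x,y\in X^d$, let $W_d(x,y)=\prod_{m=1}^dW(x(m),y(m))$. Regard $\nu^{\otimes d}$ as a measure on $r$-tuples of words in $X^d$, and let $\mathcal E_d$ be the event that $W_d\le1$ on all $\binom r2$ pairs of the tuple. Since $h(W)<0$, the law of large numbers gives a $d_0\ge1$ such that $\nu^{\otimes d}(\mathcal E_d)\ge1/2$ for all $d\ge d_0$. Take the least $d\ge d_0$ with $z^d\le\tau$, and note that $z^d\ge z^{d_0}\tau$.

Give $n$ vertices independent uniform labels in $X^d$. Given the labels, join each pair with labels $x,y$ independently with probability $\min\{1,W_d(x,y)\}$. The expected number of copies of $F$ is at most
\[n^{v(F)}Z_F(W)^d\le\tau^\beta n^{v(F)}.\]
On $\mathcal E_d$ the minimum equals $W_d$, so a given $r$-set is a clique with probability at least $z^d\nu^{\otimes d}(\mathcal E_d)\ge z^{d_0}\tau/2$. Lemma~\ref{lem:select} completes the proof.
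\end{proof}

For Theorem~\ref{thm:triangleFree}, a small perturbation of a constant function is enough. Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} used such a perturbation to show that their reverse Sidorenko inequality fails for graphs containing triangles.

\begin{proof}[Proof of Theorem~\ref{thm:triangleFree}]
Let $X=\{-1,1\}$ and $W(x,y)=(1+\theta xy)/2$ with $0<\theta<1$. Then $W<1$, so $h(W)<0$. Expanding the product shows that $2^{e(H)}Z_H(W)$ is the sum of $\theta^{|E|}$ over the sets $E\subseteq E(H)$ in which every vertex has even degree. As $F$ is triangle-free,
\[2^{e(F)}Z_F(W)=1+O(\theta^4),\qquad\text{whereas}\qquad2^{\binom r2}Z_{K_r}(W)\ge1+\theta^3.\]
For small $\theta$ we thus have $Z_F(W)<Z_{K_r}(W)^{e(F)/\binom r2}$. The inequality is strict, so it still holds when the exponent is increased by a small $\ep>0$. Now apply Lemma~\ref{lem:tensor}.
\end{proof}

To approach the optimal exponent, we use a large alphabet and reward each agreement heavily.

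\begin{proof}[Proof of Theorem~\ref{thm:Kst}(b)]
In this proof, asymptotic notation refers to $t\to\infty$ with $r$ and $s$ fixed. Let
\[w=\log\log t,\qquad Q=\Big\lceil\frac{tw^2}{\log w}\Big\rceil,\qquad\eta=\frac{w\log w}Q.\]
Every fixed power of $w$ is $o(Q)$, and $w^3/Q^2=(1+o(1))\eta/t$. On $X=\{1,\ldots,Q\}$ define
\[W_0(x,y)=1+w\mathbf 1[x=y],\qquad W_1=e^{-w/Q}W_0.\]

\begin{claim}
We have
\[h(W_1)=(1+o(1))\eta,\qquad\log Z_{K_r}(W_1)=(1+o(1))\binom r3\frac\eta t,\qquad\log Z_{K_{s,t}}(W_1)\le o(\eta).\]
\end{claim}
\begin{proof}
Expanding the product, $Z_{K_r}(W_0)$ is the sum of $w^{e(H)}Q^{c(H)-r}$ over the spanning subgraphs $H$ of $K_r$, where $c(H)$ is the number of components. If $c(H)\ge r-2$, then $H$ has at most two edges or its edges form a triangle. Hence
\[Z_{K_r}(W_0)=1+\binom r2\frac wQ+\binom r3\frac{w^3}{Q^2}+O\Big(\frac{w^2}{Q^2}\Big).\]
Taking logarithms and subtracting $\binom r2w/Q$ gives the second estimate.

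Next, take uniform $x_1,\ldots,x_r$ and condition on $x_1=x_2$. With probability $1-O(1/Q)$ there is no other coincidence, and then $\prod_{i<i'}W_0(x_i,x_{i'})=1+w$. This product never exceeds $(1+w)^{\binom r2}$, and $Z_{K_r}(W_0)=1+o(1)$. So $\nu(x_1=x_2)=(1+o(1))w/Q$, and
\[h(W_1)=\nu(x_1=x_2)\log(1+w)-w/Q=(1+o(1))\eta.\]

Finally, take uniform $x_1,\ldots,x_s$, and let $m_y$ be the number of them equal to $y$. Then $Z_{K_{s,t}}(W_0)=\E\,b^t$, where
\[b=1+\frac1Q\sum_{y\in X}\big((1+w)^{m_y}-1\big).\]
If the $x_i$ are distinct, then $b=1+sw/Q$. They take exactly $s-1$ values with probability $O(1/Q)$, and then $b=1+(sw+w^2)/Q$. They take fewer values with probability $O(1/Q^2)$, and then $b\le1+(1+w)^s/Q$. Multiplying by $e^{-stw/Q}$, we obtain
\[Z_{K_{s,t}}(W_1)\le1+O(Q^{-1})\,e^{tw^2/Q}+O(Q^{-2})\,e^{t(1+w)^s/Q}.\]
The first exponential is at most $w$. For large $t$ the second is at most $e^{(1+w)^s}\le t\le Q$. Thus $\log Z_{K_{s,t}}(W_1)\le O(w/Q)=o(\eta)$.
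\end{proof}

Put $\eta'=h(W_1)+\eta/t=(1+o(1))\eta$ and $W=e^{-\eta'}W_1$, so that $h(W)<0$. By the claim and \eqref{eq:sigma},
\[-\log Z_{K_r}(W)=\eta'\big(\sigma_r+o(1/t)\big),\qquad-\log Z_{K_{s,t}}(W)\ge\eta'\big(st-o(1)\big).\]
The second quantity divided by the first is at least $st/\sigma_r-o(1)$. Once $t$ is large in terms of $r,s,\ep$, Lemma~\ref{lem:tensor} therefore applies with $\beta=st/\sigma_r-\ep$.
\end{proof}

\section{Concluding Remarks}
\textbf{The Remaining Values of $k$}. Conjecture~\ref{conj:K2t} remains open between consecutive exponents of Theorem~\ref{thm:main}(a), and for $k<n^{1/(2J)}$. A different choice of polynomial in Lemma~\ref{lem:norms} would not increase $J$. Indeed, if $g$ is a polynomial in more than $3+5+\cdots+D$ variables over $\F_q$, then its homogeneous parts of degrees $3,5,\ldots,D$ have a common zero $\delta\ne0$ by the Chevalley--Warning theorem. The polynomial $g(T\delta)$ then has none of these degrees.

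Larger $j$ is closely related to the problem of finding $q$-ary codes of distance five near the Hamming bound. Yekhanin~\cite{Yek} recently constructed nonlinear codes that come within a subpolynomial factor of that bound. His alphabet is fixed, however, while we need $q$ to be a power of $n$. We single out the extreme case.

\begin{prob}
Is there a fixed $t$ such that, for every constant $k$, there are $n$-vertex graphs with at least $kn^{3/2}$ triangles and at most $n^{3/2+o(1)}$ copies of $K_{2,t}$?
\end{prob}

\textbf{Larger Complete Bipartite Graphs}. Theorem~\ref{thm:Kst} does not cover $r>s+1$, and for $s\ge3$ it identifies the exponent only in the limit $t\to\infty$. The smallest case is already of interest. For a large constant $k$, Theorems~\ref{thm:triangleFree} and~\ref{thm:K3t} place the number of copies of $K_{3,3}$ forced by $kn^2$ triangles between $\Om(n^{21/8})$ and $O(n^{3-\ep})$ for some $\ep>0$.

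\begin{prob}
Determine the correct exponent for triangles and $K_{3,3}$.
\end{prob}

\end{document}
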